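# Near-Linear Algorithms and Hardness for Adjacency-Preserving Spatial Treemaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatial treemap draws clustered cells so that both the cells and the clusters are rectangles. Buchin et al. proposed an $O(k^4\log k+n)$-time algorithm that turns a layout with $n$ cells and $k$ orthogonally convex clusters into a treemap keeping as many oriented adjacencies as possible. We solve the problem at the core of their algorithm, finding a rectangular dual of maximum weight, in near-linear time. We also show that the reduction to this problem can fail when the treemap twists a cluster by a full turn, and that the unrestricted problem is NP-hard. In $O(n+k\log^{O(1)}k)$ expected time we find a treemap that is at least as good as every untwisted treemap and is within a factor two of the unrestricted optimum.

## 1 Introduction

Rectangular cartograms [13] replace the regions of a map by rectangles. Spatial treemaps [18] do the same for a hierarchy of regions, such as wards grouped into boroughs. Such a picture is easier to read when neighbors still touch and lie on the expected sides of each other.

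Buchin, Eppstein, Löffler, Nöllenburg and Silveira [2] turned this requirement into an optimization problem. The input consists of $n$ rectangular cells grouped into $k$ orthogonally convex regions. Each region must become a rectangle. All adjacencies between regions must survive, and so must all adjacencies inside a region, the latter with their orientations. The goal is to keep as many oriented adjacencies as possible between cells of different regions.

Their main theorem gives an $O(k^4\log k+n)$-time algorithm. It weights the possible orientations of each top-level adjacency and then finds a heaviest top-level layout. For this it uses the lattice of regular edge labelings [8,11], represented by a partial order with $O(k^2)$ elements [5,6]. Current flow algorithms [1] would reduce the cost of this step to $k^{2+o(1)}$, but the partial order remains a quadratic bottleneck. Eppstein and Mumford [5] met the same bottleneck when deciding whether a layout with orientation constraints exists, and asked for a subquadratic algorithm.

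There is also a difficulty with the weights. Consider an L-shaped region in which one cell faces right into the notch and another faces up into it. Either cell can be extended to the boundary, but the two extensions cross. A top-level layout can ask for both extensions if it winds the neighbors of the region around it by a full turn. We call such layouts *twisted*. Lemma 5 of [2] overlooks this case, and the weight of a twisted layout need not be attainable. (Our references are to the arXiv version of [2], the one we examined.)

**Results.** We find a rectangular dual of maximum weight in $O(k\log^{O(1)}k)$ expected time, for arbitrary polynomially bounded weights (Theorem 2). This also answers the question of Eppstein and Mumford.

For treemaps we obtain $O(n+k\log^{O(1)}k)$ expected time, or $O(n)+k^{1+o(1)}$ deterministic time. Within this bound we solve the problem exactly for any given top-level layout, twisted or not (Theorem 1). If the layout is free, we match or beat every untwisted treemap, and we are within a factor two of the optimum for both the kept and the lost adjacencies (Theorem 3).

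One would like an exact algorithm without any reference to twisting. We prove that this problem is NP-hard (Theorem 4), so Theorem 3 of [2] cannot hold as stated unless P = NP. We do not know whether there is an approximation scheme, and like [2] we treat only convex regions.

Describing planar structures by integer potentials goes back to Propp [15] and Felsner [7], and was applied to regular edge labelings by Fusy [8]. Using one binary variable for each threshold of an integer variable is also standard [10], and is essentially what the partial order above does. Our speedup comes from the periodicity of the weights: four integer variables per edge can replace all the thresholds.

## 2 Preliminaries

**Layouts and Treemaps.** A *layout* subdivides a rectangle, the *root box*, into rectangular *cells*, no four of which share a point. The input is a layout whose cells are partitioned into *regions*. Each region is a simple polygon and is *convex*, meaning that every horizontal or vertical line meets it in a connected set.

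A *junction* is a point where three regions meet, or where two regions meet the boundary of the root box. The junctions and the corners of the root box cut the region boundaries into $O(k)$ *borders*. The *extended dual graph* $G$ has a vertex for each region and each side of the root box, an edge for each border, and a 4-cycle through the four sides. As in [2], we assume that $G$ is simple and has no separating triangle.

**Fact 1** [11,12]. *A simple plane graph with triangular inner faces and a quadrilateral outer face is the extended dual graph of a subdivision into rectangles if and only if it has no separating triangle. Such a subdivision can be found in linear time.*

An adjacency of two cells is *internal* if they belong to one region and *external* otherwise. Its *direction* says on which side of one cell the other lies. A *treemap* is a layout of the same cells in which every region is a rectangle, the regions have extended dual graph $G$, and every internal adjacency is present with its input direction. Its *global layout* is the assignment of directions to the borders, that is, a regular edge labeling of $G$. An external adjacency is *preserved* if it is present with its input direction.

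**Turning.** When walking clockwise around a polygon, count $+1$ at a convex corner, $0$ at a flat angle and $-1$ at a reflex corner. For boundary points $\alpha,\beta$ of a region that are not corners, let $\operatorname{turn}(\alpha,\beta)$ be the total on the clockwise arc from $\alpha$ to $\beta$. A full tour has total 4.

A convex region has no two consecutive reflex corners, so $-1\le\operatorname{turn}(\alpha,\beta)\le5$. For the same reason, every border is a staircase whose bends alternate between left and right. We write $\operatorname{turn}_L$ for the turning in a global layout $L$, identifying each border with its straightened copy. It lies between 0 and 4.

**Fact 2** [16; 3, Chapter 5]. *Take a connected plane graph with degrees two and three, with prescribed orthogonal angles at the vertices and prescribed bends on the edges. Suppose that the angles at each vertex add up to $360^\circ$, each bounded face has total turning 4, and the outer boundary has the angles of a rectangle. Then an orthogonal drawing with these angles and bends exists. It can be computed in linear time, on a grid whose side is linear in the number of vertices and bends.*

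**Potentials.** Fix a base point on each border $e$. For a point $\alpha$ on $e$, let $c(\alpha)\in\{-1,0,1\}$ be the number of clockwise quarter turns of the tangent between the base point and $\alpha$. Each angle $a$ of a region lies between two borders $e,e'$, consecutive in clockwise order. Let $t_a$ be the input turning from the base point of $e$ to that of $e'$.

A *potential* is an integer function $h$ on the borders that vanishes on the boundary of the root box and satisfies
$$x_a:=t_a+h(e')-h(e)\in\{0,1\}\quad\text{for every angle }a.$$
For $\alpha$ on $e$ we put $\varphi(\alpha)=h(e)-c(\alpha)$.

**Lemma 1.** *Potentials correspond bijectively to global layouts, where the layout $L$ of $h$ turns by $x_a$ at angle $a$. The direction in $L$ at a point $\alpha$ is its input direction rotated clockwise by $\varphi(\alpha)$ quarter turns. For points $\alpha,\beta$ on the boundary of one region,*
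$$\varphi(\beta)-\varphi(\alpha)=\operatorname{turn}_L(\alpha,\beta)-\operatorname{turn}(\alpha,\beta).\tag{1}$$
*In particular, $|\varphi(\beta)-\varphi(\alpha)|\le5$.*

*Proof.* The *medial graph* has a node for each border and an arc for each angle. We include the angles outside the root box, where we set $x=t$. The bounded faces of this plane graph correspond to the regions, the junctions and the corners of the root box.

Around a region the numbers $t_a$ add up to 4. Around a junction or corner they add up to the total turning of the input angles there, because each bend is counted once from either side. So by Fact 2, a 0/1 assignment $x$ to the inner angles describes a global layout exactly when $x-t$ sums to zero around every bounded face. By planarity, this holds exactly when $x-t$ has the form $h(e')-h(e)$. Such an $h$ is constant on the boundary of the root box, and is unique if that constant is zero.

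Summing along an arc gives (1). The statement about directions is true on the root box, and (1) carries it to all other borders. ∎

**Difference Constraints.** Consider a system of constraints $z_j-z_i\le\ell_{ij}$ together with bounds on single variables. We call it *planar* if its variables are placed on the nodes of a plane graph, $O(1)$ per node, so that each constraint joins equal or adjacent nodes.

**Lemma 2.** *Suppose that a linear function has a finite maximum over a planar system with $N$ variables, and that all data are integers of absolute value at most $M$. An integer maximizer can be found in $O(N\log^{O(1)}(NM))$ expected time, or deterministically in $N^{1+o(1)}\log^2(NM)$ time.*

*Proof.* Replace each $z_i$ by $z_i-z_0$, for a new variable $z_0$, so that all constraints are differences. The dual program is a minimum-cost flow problem with an arc $ij$ of cost $\ell_{ij}$ for each constraint, and with the objective coefficients as demands. The total demand can serve as the capacity of every arc.

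Given an optimal flow, form the residual graph of the uncapacitated problem and add a source with zero-cost arcs to all nodes. The distances from the source are an integer maximizer, by complementary slackness. To find them, solve a second flow problem that sends one unit from the source to every node. Its flow-carrying arcs lie on shortest paths and reach all nodes, so a graph search yields the distances.

Both networks have $O(N)$ arcs. By [14], each subgraph with $m$ arcs has a balanced separator of size $O(\sqrt m)$ that can be found in linear time: take the variables on a weighted planar separator, together with $z_0$ and the source. For such graphs, with data bounded by $U$, minimum-cost flow takes $\widetilde O(m\log U)$ expected time [4]. On any graph it takes $m^{1+o(1)}\log^2U$ deterministic time [1]. ∎

For treemaps we will have $N=O(k)$ and $M=O(n)$. The two bounds are then $O(n+k\log^{O(1)}k)$ and $O(n)+k^{1+o(1)}$, as one sees by treating $n\ge k^2$ and $n<k^2$ separately.

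## 3 Preserving orientations

We first determine which sets of adjacencies can be preserved under a fixed global layout. We then optimize over all global layouts.

### 3.1 Given the global layout

A *port* is a side of a cell that touches no other cell of the same region. A *candidate* is an external adjacency between two ports. No other external adjacency can be preserved, since the two sides involved must end up on the boundaries of their regions.

We identify a candidate with an interior point of its contact segment. It is *active* in $L$ if $4$ divides $\varphi(\alpha)$, and its *level* is then $\varphi(\alpha)/4$. By Lemma 1, the active candidates are those whose border has the right direction in $L$. Let $\omega(L)$ be their number. This is the weight maximized in [2], and it is an upper bound on the number of preserved adjacencies.

Two active candidates *conflict* if they lie on different ports of a common region and have different levels. We show that conflicts are the only further obstruction. An *extension* of a region is a layout of its cells that keeps all internal adjacencies with their directions. It *exposes* the ports that lie on its boundary.

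**Lemma 3.** *If an extension of $R$ exposes two different ports $\pi,\pi'$, then the turning from $\pi$ to $\pi'$ is the same in the extension as in the input.*

*Proof.* By convexity, a monotone staircase path inside $R$ joins the cell of $\pi$ to the cell of $\pi'$. It visits a sequence of distinct cells. Regard the first as entered through $\pi$ and the last as left through $\pi'$. No cell is left through the side by which it was entered. For the inner cells this follows from monotonicity, and for the end cells from the definition of a port.

Draw a simple curve from $\pi$ to $\pi'$ through these cells, crossing their sides perpendicularly. Its turning in each cell is determined by the sides of entry and exit. The same sequence of cells and sides exists in the extension, so it yields a curve with the same turning there. In both drawings, the curve and the boundary arc from $\pi$ to $\pi'$ form a simple closed curve with right angles at the two ports. Its total turning is 4, which determines the turning of the arc. ∎

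**Lemma 4.** *Let $\Pi$ be a set of ports of $R$ with $\operatorname{turn}(\pi,\pi')\ge0$ for all distinct $\pi,\pi'\in\Pi$. An extension exposing $\Pi$ can be found in time linear in the number of cells of $R$.*

*Proof.* The boundary of $R$ consists of four extreme edges and four staircases. We remove the staircases one at a time. Consider the one from the top edge to the right edge.

Each reflex corner forms a *notch* with a vertical *wall* and a horizontal *floor*. Exactly two cells of $R$ meet at the corner, and one of them is flat there. Every other cell along the wall or floor has a port on it.

We can fill the first notch as follows. Raise every port on its floor to the height of the top edge. If the flat cell is on the floor, also move all wall ports to the right until their cells cover its free part. This keeps all adjacencies and directions, creates no point in four cells, and covers no ports except those on the wall.

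Fill in this way, in order, all notches up to the last one that has a port of $\Pi$ on its floor. Their walls carry no port of $\Pi$, since the turning from any of these walls to that floor is $-1$. Fill the remaining notches, starting from the last, by the mirror-image operation. It moves the wall ports to the right edge and covers only floor ports, none of which is in $\Pi$.

A wall cell may move several times. Storing the current wall as a list with one common abscissa, and the current floor likewise, makes the total time linear. ∎

**Lemma 5.** *A set $K$ of external adjacencies is preserved by some treemap with global layout $L$ if and only if it consists of active candidates, no two of which conflict. Such a treemap can be constructed in $O(n)$ time.*

*Proof.* Suppose that $K$ is preserved, and let $\alpha,\beta\in K$ lie on different ports of $R$. If they share a border, they have the same direction on a staircase and hence the same level. Otherwise Lemma 3 gives $\operatorname{turn}_L(\alpha,\beta)=\operatorname{turn}(\alpha,\beta)$, and (1) shows that their levels agree.

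Conversely, let $K$ be active and free of conflicts. For $\alpha,\beta\in K$ on different ports of $R$, equation (1) gives $\operatorname{turn}(\alpha,\beta)=\operatorname{turn}_L(\alpha,\beta)\ge0$. So Lemma 4 provides an extension of $R$ exposing all ports used by $K$.

Mark the points of $K$ on the borders of $L$. By Lemma 3, the marked points on a side of $R$ appear in the same order as their ports in the extension. We can therefore insert the extension into $R$ as a plane graph, placing its vertices on each side so that every marked point lies in its own port. We also keep these vertices distinct from junctions and from vertices inserted on the other side.

Every vertex now has degree at most three and every cell has four corners. Fact 2 gives the required treemap. ∎

#### Preprocessing of the bottom level

For each region $R$ and each of its borders, merge all ports of $R$ contained in that border into one *terminal*. Every other port of $R$ contains a junction in its interior and is a terminal by itself. Active candidates on one border have the same level. Hence two active candidates conflict exactly when they have different levels and lie on different terminals of a common region.

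A *bundle* consists of all candidates with the same border, the same direction and the same two terminals. A border meets at most three terminals on each side, so there are $O(k)$ bundles. All members of a bundle $\alpha$ have the same value $\varphi(\alpha)$. Let $w_\alpha$ be their number. One walk around each region computes these data in $O(n)$ total time.

We give each bundle two integer variables $u_\alpha,v_\alpha$ and impose the condition
$$v_\alpha\le u_\beta\quad\text{whenever $\alpha,\beta$ lie on different terminals of a common region.}\tag{2}$$
This condition can be expressed by a planar system of size $O(k)$. Number the terminals of a region $1,\dots,m$ clockwise and introduce variables
$$y_1^-\le y_1^+\le y_2^-\le\dots\le y_m^+.$$
For each bundle $\alpha$ on terminal $j$, require $y_j^-\le u_\alpha$ and $v_\alpha\le y_j^+$. Such values exist exactly when $v_\alpha\le u_\beta$ whenever the terminal of $\alpha$ precedes that of $\beta$. A second chain handles the reverse order.

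For planarity, place $u_\alpha,v_\alpha$ on their border's node in the medial graph. Inside the face of each region, add a node for each terminal, joined to the next terminal and to the borders it meets.

Now fix $L$ and discard the inactive bundles. By Lemma 1, the levels at one region take at most two consecutive values. Thus conflicts are exactly the pairs of one even and one odd bundle on different terminals of a region.

Require $0\le v_\alpha\le u_\alpha\le1$, with $u_\alpha=1$ for even levels and $v_\alpha=0$ for odd levels, and call $\alpha$ kept if $u_\alpha=v_\alpha$. Then (2) says precisely that no two kept bundles conflict. We minimize $\sum w_\alpha(u_\alpha-v_\alpha)$ by Lemma 2 and apply Lemma 5. Keeping the heavier parity class is always feasible. This proves the following.

**Theorem 1.** *Given a global layout $L$, an optimal treemap with global layout $L$ can be found in $O(n+k\log^{O(1)}k)$ expected time, or in $O(n)+k^{1+o(1)}$ deterministic time. It preserves at least $\omega(L)/2$ external adjacencies, and exactly $\omega(L)$ if $L$ has no conflicts.*

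### 3.2 Unconstrained global layout

#### Optimizing over rectangular duals

An inner junction has twelve possible configurations, determined by its flat angle and the direction of one of its borders. We allow weights on these as well as on borders.

**Theorem 2.** *Let $G$ be a $k$-vertex graph satisfying the conditions of Fact 1. Let an integer weight of absolute value at most $W$ be given for every direction of every border and every configuration of every inner junction. A rectangular layout of $G$ with maximum total weight can be found in $O(k\log^{O(1)}(kW))$ expected time, or in $k^{1+o(1)}\log^2(kW)$ deterministic time.*

*Proof.* Compute any layout of $G$ by Fact 1 and define potentials relative to it. For each border $e$ introduce integer variables $p(e,0),\dots,p(e,3)$. Extend the notation to all integers $r$ by $p(e,r+4)=p(e,r)+1$, and require
$$p(e,r)\le p(e,r+1)\qquad(r=0,1,2,3).$$
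The solutions are exactly the sequences
$$p(e,r)=\left\lfloor\frac{h(e)+r}{4}\right\rfloor$$
for integers $h(e)$. Any four consecutive terms, starting at index $s$, add up to $h(e)+s$. Consequently
$$h(e')\le h(e)+s\iff p(e',r)\le p(e,r+s)\quad(r=0,1,2,3),$$
where one implication is monotonicity and the other follows by summing.

Each condition $x_a\in\{0,1\}$ consists of two inequalities of this form. On the boundary of the root box we set $p(e,0)=\dots=p(e,3)=0$. By Lemma 1, we obtain a planar system on the medial graph, with $O(k)$ variables, whose integer solutions are exactly the global layouts.

The total weight is linear in these variables. Indeed,
$$p(e,r)-p(e,r-1)$$
equals 1 if $h(e)+r\equiv0\pmod4$ and equals 0 otherwise, so it is the indicator of one direction of $e$. For an angle $a$ from $e$ to $e'$,
$$p(e,r)-p(e',r-1+t_a)$$
is the indicator of the event that $e$ has this direction and $x_a=0$. These events are the junction configurations. Lemma 2 completes the proof. ∎

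Separating 4-cycles need no special treatment here. Giving weight $-1$ to forbidden directions and configurations, and 0 to all others, improves the quadratic bound of [5].

**Corollary 1.** *Given forbidden edge and junction orientations for $G$, we can find a layout avoiding them, or report that none exists, in $O(k\log^{O(1)}k)$ expected time.*

#### Taking conflicts into account

A global layout is *untwisted* if $|\varphi(\alpha)-\varphi(\beta)|\le3$ for any two candidates on different ports of a common region. Such a layout has no conflicts.

For example, $L$ is untwisted if every border receives a direction that it has somewhere in the input. To see this, choose on each border a point where $\varphi\equiv0\pmod4$. Between the chosen points of consecutive borders, the input turning lies in $[-1,3]$ and the turning in $L$ is 0 or 1. By (1), their values of $\varphi$ differ by at most 3 and are therefore equal. So all these values are 0, and $|\varphi|\le1$ everywhere.

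We now combine the system of Theorem 2, with potentials taken relative to the input, with condition (2). For each bundle $\alpha$ on a border $e$, add the constraints
$$v_\alpha\le p(e,-c(\alpha))=\lfloor\varphi(\alpha)/4\rfloor,\qquad u_\alpha\ge p(e,3-c(\alpha))=\lceil\varphi(\alpha)/4\rceil.$$
The system is still planar and of size $O(k)$. Let $\mu$ be the minimum of $\sum w_\alpha(u_\alpha-v_\alpha)$ over its integer solutions.

**Lemma 6.** *A minimizer yields a treemap that loses at most $\mu$ candidates. Every treemap with an untwisted global layout loses at least $\mu$ candidates, and every treemap loses at least $\mu/2$.*

*Proof.* We always have $v_\alpha\le u_\alpha$. If equality holds, then $\alpha$ is active with level $u_\alpha$. By (2), two such bundles on different terminals of a region have the same level. Lemma 5 preserves all of them, and each other bundle contributes at least $w_\alpha$ to $\mu$.

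Given an untwisted layout, put $u_\alpha=\lceil\varphi(\alpha)/4\rceil$ and $v_\alpha=\lfloor\varphi(\alpha)/4\rfloor$. For each pair in (2) we have $4(v_\alpha-u_\beta)\le\varphi(\alpha)-\varphi(\beta)\le3$, so (2) holds. The objective counts the inactive candidates, all of which are lost.

Finally, take any treemap. If a bundle contains a preserved candidate, put $u_\alpha=v_\alpha=\varphi(\alpha)/4$. Otherwise put
$$u_\alpha=\lceil(\varphi(\alpha)+2)/4\rceil,\qquad v_\alpha=\lfloor(\varphi(\alpha)-2)/4\rfloor,$$
so that $u_\alpha-v_\alpha\le2$. Two bundles of the first kind satisfy (2) by Lemma 5. For every other pair in (2), Lemma 1 gives $4(v_\alpha-u_\beta)\le5-2$, so (2) holds again. The objective is at most twice the number of lost candidates. ∎

Our algorithm computes two treemaps and returns the better one. The first comes from Lemma 6. For the second, we find a layout $L^*$ maximizing $\omega$ by Theorem 2 and apply Theorem 1 to it. Since $\omega(L^*)$ bounds the optimum from above, we obtain our main algorithmic result.

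**Theorem 3.** *For an input with $n$ cells and $k$ convex regions, we can find in $O(n+k\log^{O(1)}k)$ expected time, or in $O(n)+k^{1+o(1)}$ deterministic time, a treemap that*

1. *preserves at least as many external adjacencies as every treemap with an untwisted global layout;*
2. *loses at most twice as many external adjacencies as an optimal treemap; and*
3. *preserves at least half as many as an optimal treemap.*

*It is optimal if some optimal treemap has an untwisted global layout, or if $L^*$ has no conflicts.*

The last condition covers every input for which, as the analysis in [2] assumes, the weight of each global layout is attainable.

## 4 NP-hardness

We reduce from maximum independent set in a planar graph $\Gamma$, which is NP-hard [9]. We first build the intended global layout $\Lambda$. We then distort it into an input for which $\Lambda$ is twisted.

### 4.1 The intended layout

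A *block* consists of an upper rectangle whose bottom side touches the top side of a lower rectangle. This contact is its *horizontal link*. A *vertical link* joins the right side of a lower rectangle to the left side of the upper rectangle of another block.

Compute a visibility representation of $\Gamma$ [17]. Each vertex $v$ is a vertical segment $\{i_v\}\times[a_v,b_v]$. Each edge is a horizontal segment that joins the segments of its endpoints and meets no other. We take polynomially bounded integer coordinates, with distinct $i_v$, distinct edge heights, and all heights in $[1,\Delta-2]$ for some integer $\Delta$.

Let *lane* $t$ be the descending staircase whose $i$-th vertical piece is
$$\{t+i\Delta\}\times[t-(i+1)\Delta,\;t-i\Delta].$$
Different lanes are disjoint. For a vertex $v$, take the bounding box of the $i_v$-th vertical pieces of lanes $a_v,\dots,b_v$, enlarge it slightly, and cut it at half its height to form a block. An edge $uv$ of height $t$, with $i_u<i_v$, follows lane $t$ from the lower rectangle of $u$ to the upper rectangle of $v$. It meets no other block or edge.

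Replace this path by a thin chain of blocks joined by vertical links. Each horizontal piece except the last, together with the next vertical piece, becomes a block made of a horizontal bar resting on a vertical bar. The last horizontal piece becomes two blocks, each made of two staggered horizontal bars.

Between these last two blocks we install a *switch*. Let $A$ and $B$ be the left and right rectangles of the vertical link between them, with $B$ reaching slightly higher than $A$. Put a small square $Q$ on top of $A$, against $B$, with its top level with that of $B$. Add a rectangle $F$ to the left of $Q$, standing on $A$ and taller than $Q$. Add a rectangle $F'$ on top of $Q$, touching $F$ and extending over part of $B$.

Thus $B,A,F,F'$ form a windmill around $Q$. The contact $AB$ no longer counts as a link. In its place, $AQ$ and $QB$ count as vertical links.

The switch has two states. In the state just described, $B$ is to the right of $Q$ and $A$ is below it. The flat angles at the junctions $QBA$, $QAF$, $QFF'$, $QF'B$ belong to $B,A,F,F'$, respectively. Reassigning them to $A,F,F',B$ leaves every rectangle with four corners, so by Fact 2 it gives another layout. Now $A$ is to the left of $Q$ and $B$ is below it. Only the borders of $Q$ have changed direction, and different switches are independent.

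Enclose everything in a larger root box and cut the free space into rectangles, no four meeting at a point. With all switches in the first state, this is $\Lambda$. The rectangles of the blocks and the squares $Q$ are *essential*. All other rectangles, including $F$ and $F'$, are *fillers*.

Define a graph $H$ on the links. Join a vertical link to a horizontal link if they share a rectangle, and join the two links of each switch. An edge of $\Gamma$ with $j$ blocks in its chain has $2j+2$ links. So $H$ arises from $\Gamma$ by subdividing each edge an even number of times. Subdividing an edge twice increases the independence number by exactly one, so it suffices to encode independent sets of $H$.

### 4.2 Constructing the input

**Reshaping the essential rectangles.** Give each lower rectangle the shape of a polygon with a left side, a bottom side, and a staircase descending to the right. Going down the staircase, its vertical links come first, in their clockwise order in $\Lambda$, and its horizontal link comes last. Each link has its own vertical or horizontal edge of the staircase, and occupies a proper part of that edge next to the convex corner. Each upper rectangle gets such a shape rotated by $180^\circ$. At each end of a link, one of the two polygons then has a convex corner and the other is flat.

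At a switch, give $A$ two consecutive vertical edges, the first for $AQ$ and the second for $AB$. The rectangle $Q$ covers the horizontal edge between them, and the lower part of its left side touches the first. The border $AQ$ thus acquires one bend, and from now on its link is its vertical part. The contacts $AB$ and $QB$ lie consecutively on one vertical edge of $B$, which continues above $Q$.

All remaining corners of these shapes are placed as bends on borders with fillers. All the shapes are convex, and
$$\text{the turning from a vertical link to the horizontal link of the same polygon is }-1.\tag{3}$$

We must extend these shapes to a drawing of the whole plane graph of $\Lambda$. Along each essential boundary define an integer function $\delta$ whose increments are the new turning minus the turning in $\Lambda$. In $\Lambda$, the turning from an ordinary vertical link to the horizontal link is 3. We can therefore normalize $\delta$ to be $-4$ on all horizontal links and $0$ on all ordinary vertical links. At a switch, $\delta$ is $1$ on the vertical part of $AQ$, and $0$ on its horizontal part, on $AB$ and on $QB$. In every case the two sides of a common border give the same value.

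Put $\delta=0$ on the boundary of the root box. Now consider an end of a border between two fillers. If it lies on an essential polygon, that polygon is flat there, and we choose $\delta$ at this end so that both filler angles become right angles. Otherwise we put $\delta=0$ there. Interpolate between the two ends of the border by bends.

Every turning has changed by the corresponding increment of $\delta$. These increments cancel around each face and each vertex. Fact 2 therefore gives a drawing of polynomial size with the prescribed shapes. The contacts have the stated directions, because each direction has been rotated by $\delta$ quarter turns.

**Making the fillers convex.** A filler $P$ is now a simple polygon, possibly a spiral. Call the junctions and root box corners on its boundary *marks*. Split $P$ into a thin collar along its boundary and an inner polygon. Cut the inner polygon into rectangles, keeping all vertices of degree at most three.

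An *event* is a position along the collar where it has a corner, a mark, or a junction of two inner rectangles. Cut across the collar so that each piece contains at most one event and no two consecutive pieces both contain one. Avoid the endpoints of cuts made from neighboring fillers. The pieces are rectangles or L-shapes, so they are convex.

The regions of our input are the essential polygons, the collar pieces and the inner rectangles.

**Lemma 7.** *For any choice of states of the switches, these regions have a global layout in which the essential regions touch each other in the same directions as in the corresponding version of $\Lambda$.*

*Proof.* In the chosen version of $\Lambda$, a filler $P$ has its corners at four of its marks. They split its boundary into four arcs. Consider the dual graph of the regions inside $P$, extended by these arcs. Each collar piece touches at most two inner rectangles and at most two arcs, and the graph is simple with triangular inner faces. We check that every triangle is a face.

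- Three mutually adjacent inner rectangles cannot enclose any area.
- A piece that touches two inner rectangles contains their junction. A piece that touches two arcs contains their common mark.
- Of two consecutive pieces, one has no event and so touches just one inner rectangle and one arc. A common neighbor of the two pieces therefore meets them at an end of the cut between them.

There are no other triangles, since the collar is a chordless cycle of more than three pieces and separates the arcs from the inner rectangles.

By Fact 1, the regions inside $P$ have a rectangular layout with its corners at the four chosen marks. Use its angles inside $P$, and do this for every filler. The angles at the old junctions are those of the chosen version of $\Lambda$. Each new junction on an old border is flat on the far side. Every region has four corners, so Fact 2 gives the global layout. ∎

In particular, the extended dual graph is simple and has no separating triangle, so the input is admissible.

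**Adding the cells.** Cut every region into cells, no four meeting at a point. At a short piece of each link, cut out a small cell on either side, one slightly longer than the other, and cut the remainders into rectangles again. Slice the shorter cell into $M$ strips perpendicular to the link. This gives $M$ candidates on each link. The number of all other external adjacencies is polynomial and independent of $M$. Choose $M$ to exceed it by one.

**Lemma 8.** *Some treemap preserves at least $Ms$ external adjacencies if and only if $H$ has an independent set of size $s$.*

*Proof.* Let $I$ be independent in $H$. Put a switch in its second state if its link $AQ$ belongs to $I$, and in its first state otherwise. In the global layout of Lemma 7, the strips of all links in $I$ are active.

If two links of $I$ share a region, they are vertical links on one side of a vertex block. The turning from the first to the second is 0 both in the input and in the global layout. By (1), they have the same level. Lemma 5 therefore preserves all $M|I|$ strip adjacencies.

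Conversely, a treemap that preserves $Ms$ external adjacencies preserves a strip on at least $s$ links, by the choice of $M$. These links are independent in $H$. A vertical and a horizontal link of one region cannot both occur, by (3) and Lemma 3, because the turning between two points of a rectangle is nonnegative. Nor can both links of a switch occur. They would put $A$ to the left of $Q$ and $B$ to its right, and then the adjacent regions $A$ and $B$ could not touch. ∎

The construction takes polynomial time, which proves our last theorem.

**Theorem 4.** *Finding a treemap that preserves the maximum number of oriented external adjacencies is NP-hard, even when all regions are orthogonally convex and the extended dual graph has no separating triangle.*
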